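\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
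\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\begin{center}
{\Large\bf A McShane identity for the hyperbolic Ruijsenaars--Schneider model
and the higher Teichm\"uller space of sine-Gordon solitons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
The real hyperbolic Ruijsenaars--Schneider model has one set of particle positions for each rational
slope, obtained from the original positions by $\SL(2,\Z)$ duality. We prove that the sum of an explicit
function of the distance, taken over all slopes and all pairs of particles, equals $n(n-1)/4$. This holds
for every particle number $n$, every repulsive coupling and every point of the phase space. For $n=2$ it
gives the one-holed torus identities of McShane, Mirzakhani and Tan--Wong--Zhang. We also expand the
action-angle map in a convergent series of the two-body scattering shifts of the dual models. At the
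sine-Gordon coupling we show that the exponentiated position matrix and the Lax matrix always generate a
discrete group. For even $n$ this group is free. For odd $n$ the centre of mass phase space is a connected
component of the $\SL(n,\R)$ character variety of a torus with one cone point of order two. It consists
entirely of projective Anosov representations, and for $n\geq 5$ it is not a Hitchin component.
\end{abstract}

\tableofcontents

\newpage
\section{Introduction and background}

Among the integrable many-body models of Calogero--Moser--Sutherland type, the hyperbolic model of
Ruijsenaars and Schneider \cite{RS} is the one most closely tied to relativistic field theory. Its phase
space and Hamiltonian are
\begin{equation}
P=\{(q,p)\in\R^{2n}\mid q_1>\dots>q_n\},\qquad
\cH_{\mathrm{RS}}=\sum_{i=1}^n\cosh p_i\prod_{j\neq i}\Bigl(1+\frac{g^2}{\sinh^2(q_i-q_j)}\Bigr)^{1/2},
\label{RS}\end{equation}
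where $n\geq 2$ and $g>0$. At $g=1$ it describes the $n$-soliton solutions of the sine-Gordon equation.
Ruijsenaars \cite{R88} showed that the scattering is factorized and that the model is self-dual: its action
variables are the positions of a second copy of the same model.

The geometry behind self-duality is well understood for the complexified model. Its phase space is a moduli
space of flat connections on the one-holed torus \cite{FR,Ob}, and the duality belongs to an action of the
mapping class group \cite{FGNR}. The same holds for the compactified trigonometric model \cite{FK}. Much less
is known about the geometry of the real model \eqref{RS}. Feh\'er \cite{Fe} obtained two compatible Poisson
brackets by reducing $T^*\GL(n,\mathbb{C})$ with respect to $\mathrm{U}(n)\times\mathrm{U}(n)$. He suggested
that \eqref{RS} should live on a symplectic leaf of the second bracket, and asked for an understanding of
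these leaves. This question is our starting point. For $g\leq 1$ a short calculation locates $P$ as such a
leaf (Proposition \ref{prop:leaf}). Our subject is the global structure of this space.

The two-particle case indicates what to look for. There the relative position and momentum are
Fenchel--Nielsen coordinates (see \cite{NRS}, and \cite{DKKSS} for the quantum model). The centre of mass phase
space is the Teichm\"uller space of a hyperbolic torus with a cone point, a cusp or a geodesic boundary,
according as $g<1$, $g=1$ or $g>1$. In the cusped case the lengths of the simple closed geodesics obey
McShane's identity \cite{McS},
\begin{equation}
\sum_\gamma\frac{1}{1+e^{\ell(\gamma)}}=\frac12 .
\label{McS}\end{equation}
Its extensions to geodesic boundaries and cone points are due to Mirzakhani \cite{Mir} and to Tan, Wong and
Zhang \cite{TWZ}.

We shall see that these features survive for any number of particles. Each primitive vector $r\in\Z^2$ labels
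a dual model, in which the particles have (doubled) positions $\lambda_1(r)>\dots>\lambda_n(r)$. The vector
$(1,0)$ gives $2q_i$, and $(0,1)$ gives the action variables. At $g=1$ our identity reads
\begin{equation}
\sum_{\pm r}\ \sum_{1\leq i<j\leq n}\frac{1}{1+e^{\lambda_i(r)-\lambda_j(r)}}=\frac{n(n-1)}{4},
\label{intro-id}\end{equation}
with one term for each pair $\pm r$. For other couplings only the summand changes, and it changes exactly as in
the two-particle case.

Section \ref{sec:model} introduces the dual models. Section \ref{sec:exp} relates them to each other through
their scattering shifts. The estimates obtained there are used in Section \ref{sec:McS} to prove the identity.
Section \ref{sec:sG} treats the sine-Gordon coupling, and Section \ref{sec:concl} lists some open questions.
Appendix \ref{app} contains the calculation with the bracket of \cite{Fe}.

There are three main results, which to our knowledge are new. Theorem \ref{thm:exp} expands the positions in
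the dual models, and in particular the action-angle map, in two-body scattering shifts. Theorem \ref{thm:McS} is
the McShane identity for all $n$ and $g$. Theorem \ref{thm:sG} states that at $g=1$ the phase space is a higher
Teichm\"uller space in the sense of \cite{Wie}, that is, a connected component of a character variety consisting
of discrete and faithful representations. The underlying surface is a punctured torus with prescribed peripheral
holonomy for even $n$, and a closed orbifold for odd $n$.

\begin{remark}
Let us compare with the closest earlier work. McShane identities in higher rank were found by Labourie and
McShane \cite{LM} and by Huang and Sun \cite{HS}. They concern Hitchin and positive representations, and their
summands involve cross ratios or triple ratios. Our representations are in general neither positive nor discrete,
and our summand depends on eigenvalues alone. The use of the Farey subdivision follows Bowditch \cite{Bow}. The
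convexity behind Section \ref{sec:exp} generalizes that of the McShane--Rivin norm \cite{MR}, and for $n=2$, $g=1$
Theorem \ref{thm:exp} is essentially due to Hines \cite{Hin}. The standard higher Teichm\"uller spaces of
surfaces are the Hitchin and positive components \cite{Lab,FG} and their $\Theta$-positive analogues \cite{GW}.
In Section \ref{sec:sG} we borrow from \cite{FG} the idea of writing holonomies as products of non-negative matrices,
although our products are not totally positive. Discrete groups containing transvections were studied in
\cite{BT,Fil} in connection with hypergeometric monodromy, and other non-Hitchin Anosov representations have been
obtained from Higgs bundles \cite{BDL}.
\end{remark}

\section{The model and its duality frames}\label{sec:model}

We parametrize the coupling by
\begin{equation}
g=\tfrac12(\sigma+\sigma^{-1}),\qquad
\sigma\in\Sigma:=(0,\infty)\cup\{e^{\ri\theta}\mid |\theta|<\pi/2\},
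\end{equation}
which covers all $g>0$, and we set
\begin{equation}
\delta(\ell):=\log\Bigl(1+\frac{g^2}{\sinh^2(\ell/2)}\Bigr).
\end{equation}
For $(q,p)\in P$ let $x_i:=e^{2q_i}$, $\delta_{ij}:=\delta(2q_i-2q_j)$ and
$w_i:=\exp\bigl(p_i+\frac12\sum_{j\neq i}\delta_{ij}\bigr)$. The position matrix and the Lax matrix are
\begin{equation}
A=\diag(x_1,\dots,x_n),\qquad
B_{ij}=\frac{2g\sqrt{x_iw_ix_jw_j}}{\sigma x_i+\sigma^{-1}x_j}.
\label{Lax}\end{equation}
For a set of indices $I$, write $B_I$ for the principal submatrix and $w_I:=\prod_{i\in I}w_i$. Put
$[k]:=\{1,\dots,k\}$. Cauchy's determinant formula gives
\begin{equation}
\det B_I=w_I\exp\Bigl(-\sum_{i,j\in I,\ i<j}\delta_{ij}\Bigr).
\label{Cauchy}\end{equation}
In particular $\det B=e^{p_1+\dots+p_n}$ and $\cH_{\mathrm{RS}}=\frac12\tr(B+B^{-1})$. If $|\sigma|=1$, then $B$ is
Hermitian and positive definite. If $\sigma>0$, then Cauchy's formula shows that $B$ is totally positive, i.e., all
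its minors are positive.

We call a pair $(A,B)$ of invertible complex $n\times n$ matrices a \emph{$\sigma$-pair} if
\begin{equation}
\Omega:=\sigma AB+\sigma^{-1}BA
\label{Omega}\end{equation}
has rank one, $A$ has simple positive spectrum, and the diagonal entries of $B$ in an eigenbasis of $A$ are positive.
For $|\sigma|=1$ the next two lemmas express the self-duality found in \cite{R88}.

\begin{lemma}\label{lem:Lax}
Formula \eqref{Lax} gives a bijection from $P$ onto the set of conjugacy classes of $\sigma$-pairs.
\end{lemma}
\begin{proof}
Clearly \eqref{Lax} is a $\sigma$-pair. Conversely, given a $\sigma$-pair, diagonalize $A$ with $x_1>\dots>x_n$ and put
$w_i:=B_{ii}$. These numbers are conjugation invariants and define a point of $P$. The rank one matrix
$\Omega_{ij}=(\sigma x_i+\sigma^{-1}x_j)B_{ij}$ has the non-zero diagonal entries $2gx_iw_i$, which determine it up to
conjugation by a diagonal matrix.
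\end{proof}

\begin{lemma}\label{lem:dual}
If $(A,B)$ is a $\sigma$-pair, then $(A,BA^{\pm1})$ are $\sigma$-pairs, while $(A^{-1},B)$ and $(B,A)$ are
$\sigma^{-1}$-pairs.
\end{lemma}
\begin{proof}
The matrices \eqref{Omega} of the new pairs are $\Omega A^{\pm1}$, $A^{-1}\Omega A^{-1}$ and $\Omega$. The other two
conditions are evident except for $(B,A)$. To treat this pair, we take $(A,B)$ in the form \eqref{Lax}.

Let $|\sigma|=1$, and let $\pi$ be the orthogonal projection onto the eigenspace of $B$ for an eigenvalue $y>0$. Then
$\pi\Omega\pi=2gy\,\pi A\pi$. As $A$ is positive definite, $\pi$ has rank one and $\tr(\pi A)>0$.

Let $\sigma>0$. A totally positive matrix has simple positive spectrum (the Gantmacher--Krein theorem, see \cite{Pin}).
In a real eigenbasis of $B$, with eigenvalues $y_1>\dots>y_n$, we have $\Omega_{ij}=(\sigma y_j+\sigma^{-1}y_i)A_{ij}$.
If $A_{ii}$ were zero, then the $i$th row or column of $\Omega$, and hence of $A$, would vanish. So $A_{ii}$ is a
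continuous, nowhere vanishing real function on $(0,\infty)\times P$. It is positive at $\sigma=1$, hence everywhere.
\end{proof}

Let $F$ be the free group on $a,b$. A point of $P$ defines a representation $\rho$ of $F$ by $\rho(a)=A$, $\rho(b)=B$.
We identify the abelianization of $F$ with $\Z^2$, so that $a,b$ become $\va=(1,0)$, $\vb=(0,1)$. By Nielsen's theorems
\cite{MKS}, the moves of Lemma \ref{lem:dual} generate $\mathrm{Aut}(F)$, and every basis $(r,r')$ of $\Z^2$ lifts to a
basis of $F$, uniquely up to simultaneous conjugation. The image of this basis under $\rho$ is therefore a
$\sigma^{\pm1}$-pair, where $\pm1=\det(r,r')$. We call it the pair of the \emph{frame} $(r,r')$. In particular
$\SL(2,\Z)$ acts on $P$. The coordinates $(\hat q,\hat p)$ of the $\sigma^{-1}$-pair $(B,A)$ give, up to normalization,
the action-angle map of \cite{R88}.

Let $\cV$ be the set of primitive vectors of $\Z^2$. The first matrix in the frame $(r,r')$ has eigenvalues
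$e^{\lambda_1(r)}>\dots>e^{\lambda_n(r)}$ that do not depend on $r'$. We define
\begin{equation}
\ell_{ij}(r):=\lambda_i(r)-\lambda_j(r),\qquad
\Delta_i(r):=\sum_{j>i}\delta(\ell_{ij}(r))-\sum_{j<i}\delta(\ell_{ji}(r)).
\end{equation}
These are continuous functions on $\Sigma\times P$, and $\lambda_i(-r)=-\lambda_{n+1-i}(r)$. Up to normalization,
$\Delta_i(r)$ is the factorized scattering shift \cite{R88} of particles with rapidities $\lambda_j(r)$.

We end this section with the link to \cite{Fe}. Consider functions of $q_1>\dots>q_n$ and of a Hermitian matrix $J$ that
are invariant under conjugation of $J$ by the group $\TT^n$ of diagonal unitary matrices. The second Poisson bracket of
\cite[Theorem 4.3]{Fe} is
\begin{equation}
\{\cF,\cH\}=\langle\nabla_1\cF,J d_2\cH\rangle-\langle\nabla_1\cH,J d_2\cF\rangle
+2\langle J d_2\cF,R(q)(J d_2\cH)\rangle .
\label{PB}\end{equation}
Here $\langle X,Y\rangle=\Re\tr(XY)$, $\nabla_1\cF=\diag(\partial\cF/\partial q_i)$, and $d_2\cF$ is the Hermitian gradient
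with respect to $J$. The operator $R(q)$ kills diagonal entries and multiplies the $(i,j)$ entry by $\coth(q_i-q_j)$.

\begin{proposition}\label{prop:leaf}
If $|\sigma|=1$, then $J=B$ embeds $P$ as a symplectic leaf of \eqref{PB}, with Darboux coordinates $(q,p)$.
\end{proposition}

This is proved in Appendix \ref{app}. It is not used in the other proofs.

\section{Expansion of the action-angle map in scattering shifts}\label{sec:exp}

For $r=(l,m)$ put $|r|:=|l|+|m|$. Let $\cV_M:=\{r\in\cV\mid |r|\leq M\}$, $M\geq1$, with its counterclockwise cyclic order.
Two vectors are \emph{neighbours} if they are consecutive in some $\cV_M$. We use the standard properties of Farey sequences.
If $r,r'$ are consecutive in $\cV_M$, then they form a basis of $\Z^2$, we have $|r+r'|=|r|+|r'|>M$, and $r+r'$ is a
neighbour of both. The set $\cV_{M+1}$ arises from $\cV_M$ by inserting some of these sums.

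For $1\leq k\leq n$ define
\begin{equation}
\Lambda_k(r):=\sum_{i\leq k}\lambda_i(r),\qquad
c_k(r):=\sum_{i\leq k}\Delta_i(r)=\sum_{i\leq k<j}\delta(\ell_{ij}(r))\geq0 .
\end{equation}
Given a frame $(r,r')$, write its pair $(A,B)$ in the form \eqref{Lax}, with $\sigma^{-1}$ in place of $\sigma$ if
$\det(r,r')=-1$, and set
\begin{equation}
\beta_k(r,r'):=\log\det B_{[k]},\qquad \eps_k(r,r'):=\Lambda_k(r')-\beta_k(r,r').
\end{equation}

\begin{lemma}\label{lem:beta}
For every frame we have $\eps_k(r,r')\geq0$, and for $h\in\Z$,
\begin{equation}
\beta_k(r,r'+hr)=\beta_k(r,r')+h\Lambda_k(r),\qquad \beta_k(r,r')+\beta_k(r,-r')=c_k(r).
\label{beta}\end{equation}
\end{lemma}
\begin{proof}
The matrix $\wedge^kB$ is positive definite or has positive entries. In both cases its spectral radius $e^{\Lambda_k(r')}$ is
at least its diagonal entry $\det B_{[k]}$. The first equality follows on replacing $B$ by $BA^h$. The second follows from
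\eqref{Cauchy} and Jacobi's formula $\det(B^{-1})_{[k]}=\det B_{[n]\setminus[k]}/\det B$.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $r=(l,m)\in\cV_M$ with $m>0$ or $r=-\va$. Let $\va=r_0,r_1,\dots,r_L=r$ be the successive elements of $\cV_M$ from $\va$
to $r$. Then
\begin{equation}
\begin{split}
\Lambda_k(r)={}&l\Lambda_k(\va)+m\beta_k(\va,\vb)+m\,\eps_k(\va,r_1)\\
&+\sum_{0<j<L}\det(r_j,r)\bigl(c_k(r_j)+\eps_k(r_j,r_{j-1})+\eps_k(r_j,r_{j+1})\bigr).
\end{split}
\label{fan}\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi_j$ be the linear form on $\R^2$ that agrees with $\Lambda_k$ at $r_j$ and $r_{j+1}$. We have
$r_{j-1}+r_{j+1}=h_jr_j$ with $h_j\in\Z$. The form $\varphi_j-\varphi_{j-1}$ vanishes at $r_j$. By \eqref{beta}, its value at
$r_{j+1}$ is
\[
\Lambda_k(r_{j+1})+\Lambda_k(r_{j-1})-h_j\Lambda_k(r_j)=c_k(r_j)+\eps_k(r_j,r_{j-1})+\eps_k(r_j,r_{j+1}).
\]
Hence it equals this number times $\det(r_j,\cdot\,)$. Since $r_1\in\vb+\Z\va$, \eqref{beta} also gives
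$\varphi_0(\vb)=\beta_k(\va,\vb)+\eps_k(\va,r_1)$. Now evaluate
$\varphi_{L-1}=\varphi_0+\sum_j(\varphi_j-\varphi_{j-1})$ at $r$.
\end{proof}

For $r=-\va$, the lemma expresses $\Lambda_k(\va)+\Lambda_k(-\va)$ as a sum over the upper half-plane. The sets $\cV_M$ are
invariant under rotation by a right angle, so we may apply this in the four rotated frames and add the results. Writing
$r_\pm$ for the two elements adjacent to $r$ in $\cV_M$, we get
\begin{equation}
\sum_{r\in\cV_M}|r|\bigl(c_k(r)+\eps_k(r,r_-)+\eps_k(r,r_+)\bigr)=2\sum_{r\in\cV_1}\Lambda_k(r).
\label{total}\end{equation}
All terms on the left are non-negative, and the right side is independent of $M$. Introduce
\begin{equation}
\eta(r):=\max_{1\leq k<n}e^{-\ell_{k,k+1}(r)}<1 .
\end{equation}
For $\ell>0$ we have $\delta(\ell)\geq\log(1+4g^2e^{-\ell})\geq e^{-\ell}\log(1+4g^2)$. Thus \eqref{total} implies
\begin{equation}
\sum_{r\in\cV}|r|\,\eta(r)\leq\frac{2}{\log(1+4g^2)}\sum_{k<n}\sum_{r\in\cV_1}\Lambda_k(r).
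\label{summable}\end{equation}
It also implies that the numbers $\delta(\ell_{ij}(r))$ are bounded uniformly in $r$. Hence the $\ell_{ij}(r)$, $i<j$, have a
positive lower bound. From now on, the constants in $O(\cdot)$ may depend on $n$ and on the point of $\Sigma\times P$, but not
on the frame.

\begin{lemma}\label{lem:align}
Let $r,r'$ be neighbours, in either order, and let $w_i$ be the diagonal entries of $B$ in the frame $(r,r')$. Then
\begin{equation}
w_I/w_{[k]}=O(\eta(r'))\quad\text{if }|I|=k,\ I\neq[k],\qquad\text{and}\qquad \eps_k(r,r')=O(\eta(r')).
\label{align}\end{equation}
\end{lemma}
\begin{proof}
By \eqref{total}, $\eps_k(r,r')=O(1)$. By \eqref{Cauchy}, $\log\det B_I=\log w_I+O(1)$. Therefore
$\log w_{[k]}=\Lambda_k(r')+O(1)$ for all $k$, and $\log w_i=\lambda_i(r')+O(1)$ for all $i$. This gives the first claim. The
second follows from
\[
e^{\Lambda_k(r')}\leq\tr\wedge^kB=\sum_{|I|=k}\det B_I=\bigl(1+O(\eta(r'))\bigr)\det B_{[k]}.\qedhere
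\]
\end{proof}

\begin{theorem}\label{thm:exp}
Let $\sigma\in\Sigma$, $(q,p)\in P$, and let $r=(l,m)\in\cV$ with $m>0$ or $r=-\va$. Then
\begin{equation}
\lambda_i(r)=2lq_i+mp_i+\frac m2\Delta_i(\va)+\sum_{\va\prec r'\prec r}\det(r',r)\,\Delta_i(r').
\label{exp}\end{equation}
The sum runs over the $r'\in\cV$ lying strictly between $\va$ and $r$ counterclockwise, and it converges absolutely. In
particular, the action-angle map satisfies
\begin{equation}
2\hat q_i=p_i+\frac12\Delta_i(\va)+\sum_{l,m}l\,\Delta_i(l,m),\qquad
\hat p_i=2q_i-\frac12\Delta_i(\vb)-\sum_{l,m}m\,\Delta_i(l,m),
\label{aa}\end{equation}
where $(l,m)$ runs over the pairs of coprime positive integers.
\end{theorem}
\begin{proof}
We let $M\to\infty$ in \eqref{fan}. Since $|\det(r_j,r)|\leq|r||r_j|$, the terms with $c_k$ form a convergent series by
\eqref{total}. We claim that the total contribution of the terms with $\eps_k$ tends to zero.

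Let $u,u'$ be consecutive in $\cV_M$ with $|u|\leq|u'|$, so that $|u'|>M/2$. By \eqref{beta},
\[
\eps_k(u,u')-\eps_k(u,u+u')=\Lambda_k(u)+\Lambda_k(u')-\Lambda_k(u+u').
\]
The right side is symmetric in $u,u'$. Hence $\eps_k(u',u)\leq\eps_k(u,u')+\eps_k(u',u+u')$, and Lemma \ref{lem:align} gives
\[
|u|\,\eps_k(u,u')+|u'|\,\eps_k(u',u)=O\bigl(|u'|\,\eta(u')+|u+u'|\,\eta(u+u')\bigr).
\]
For fixed $M$, a vector occurs at most twice as $u'$ and at most once as $u+u'$. The sum over all consecutive pairs is thus
$O\bigl(\sum_{|r'|>M/2}|r'|\eta(r')\bigr)$, which tends to zero by \eqref{summable}.

Now subtract the limiting formulae for $k=i$ and $k=i-1$, all quantities with index $0$ being zero. By \eqref{Cauchy},
$\beta_i(\va,\vb)-\beta_{i-1}(\va,\vb)=p_i+\frac12\Delta_i(\va)$. This proves \eqref{exp}. The two equations \eqref{aa} are the
case $r=\vb$ for the pairs $(A,B)$ and $(B,A)$.
\end{proof}

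The theorem has the form of a wall-crossing formula. For free particles, $\lambda_i$ would be locally linear in $r$. With
interaction, the linear form jumps at each rational direction by the scattering shift belonging to that direction, and these
jumps account for its whole variation.

\begin{corollary}
For every $\sigma\in\Sigma$, the action of $\SL(2,\Z)$ on $P$ is properly discontinuous.
\end{corollary}
\begin{proof}
Apply the case $r=-\va$, $i=1$ of \eqref{exp} in arbitrary frames of both orientations. As $\Delta_1>0$, we get
$\ell_{1n}(r)\geq|\det(r,r')|\,\Delta_1(r')$ for all $r,r'\in\cV$. Taking $r'=\va,\vb$ shows that $\ell_{1n}(r)\geq c|r|$ on any
compact subset of $P$, with $c>0$. So only finitely many frames send some point of this subset back into it.
\end{proof}

\section{The McShane identity}\label{sec:McS}

For $\ell>0$ define
\begin{equation}
\cD(\ell):=\frac12\int_{-1}^1\frac{dt}{1+\sigma^{2t}e^\ell}
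=\frac{1}{4\log\sigma}\log\frac{e^\ell+\sigma^2}{e^\ell+\sigma^{-2}},
\label{gapfun}\end{equation}
using principal branches, the last expression being valid for $\sigma\neq1$. For $\sigma=1$ this is $1/(1+e^\ell)$, and for
$\sigma=e^{\ri\theta}$ it is $\arg(e^\ell+e^{2\ri\theta})/(2\theta)$. In all cases $\cD$ is positive and decreasing.

\begin{theorem}\label{thm:McS}
For all $n\geq2$, $\sigma\in\Sigma$ and $(q,p)\in P$,
\begin{equation}
\sum_{r\in\cV/\pm}\ \sum_{1\leq i<j\leq n}\cD\bigl(\ell_{ij}(r)\bigr)=\frac{n(n-1)}{4}.
\label{main}\end{equation}
The series converges locally uniformly on $\Sigma\times P$.
\end{theorem}

We shall attach to each frame a number that behaves multiplicatively under Farey subdivision and is close to $1$ for long
vectors. Put $s:=\sigma^2$, $N:=n(n-1)/2$ and
\begin{equation}
f_t(r):=\prod_{i<j}\bigl(1+te^{-\ell_{ij}(r)}\bigr),\qquad \Phi(r):=\frac{f_s(r)}{f_{1/s}(r)}.
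\end{equation}
These are even in $r$. For $t\in\{s,1/s,-1\}$, $|f_t(r)|$ lies between two positive constants.

Let $\det(r,r')=1$, let $(A,B)$ be the $\sigma$-pair of this frame, and let $v$ span the image of $\Omega$. For a matrix $G$ with
eigenvalues $y_1>\dots>y_n>0$ set
\begin{equation}
d(G):=\frac{\det(v,Gv,\dots,G^{n-1}v)}{y_1^{n-1}y_2^{n-2}\cdots y_{n-1}},
\end{equation}
and define
\begin{equation}
\Psi(r,r'):=(-s)^{-N}\,\frac{d(B)\,f_s(r)}{d(A)\,f_{1/s}(r')}.
\label{Psi}\end{equation}
Conjugating \eqref{Lax} by a diagonal matrix, we can arrange that
\begin{equation}
v=(1,\dots,1)^T,\qquad B=\cC\diag(w_1,\dots,w_n),\qquad \cC_{ij}=\frac{2gx_j}{\sigma x_i+\sigma^{-1}x_j}.
\label{gauge}\end{equation}
Then Vandermonde's formula gives $d(A)=(-1)^Nf_{-1}(r)\neq0$. By Lemma \ref{lem:dual}, $d(B)\neq0$ as well. So $\Psi(r,r')$ is a
non-zero number, and it is unchanged by conjugating the pair or rescaling $v$.

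\begin{lemma}\label{lem:mult}
If $\det(r,r')=1$, then
\begin{align}
\Psi(r,r+r')\,\Psi(r+r',r')&=\Psi(r,r')\,\Phi(r+r'),\label{subdiv}\\
\Psi(r,r')\,\Psi(r',-r)&=s^{-N}\,\Phi(r)\,\Phi(r').\label{closing}
\end{align}
\end{lemma}
\begin{proof}
The frames $(r,r+r')$, $(r+r',r')$ and $(r',-r)$ are represented by $(A,BA)$, $(AB,B)$ and $(ABA^{-1},A^{-1})$. Their matrices
\eqref{Omega} are $\Omega A$, $\Omega B$ and $\Omega A^{-2}$, so the same $v$ serves for all of them.

If $G,G'$ have the same spectrum and the image of $G'+sG$ is spanned by $v$, then column operations give $d(G')=(-s)^Nd(G)$. We
apply this to $BA+sAB=\sigma\Omega$ and to $B+sABA^{-1}=\sigma\Omega A^{-1}$, and find
\[
d(BA)=(-s)^Nd(AB),\qquad d(B)=(-s)^Nd(ABA^{-1}).
\]
Multiplying the columns by $A^{n-1}$ and reversing their order shows that $d(A^{-1})=(-1)^Nd(A)$. Substituting these three
relations in \eqref{Psi} gives both formulae.
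\end{proof}

\begin{lemma}\label{lem:asym}
If $r,r'$ are neighbours with $\det(r,r')=1$, then
\begin{equation}
\Psi(r,r')=1+O(\eta(r'))\qquad\text{and}\qquad\Psi(r,r')^{-1}=1+O(\eta(r)).
\end{equation}
\end{lemma}
\begin{proof}
Exchanging $A$ with $B$, $r$ with $r'$ and $\sigma$ with $\sigma^{-1}$ turns \eqref{Psi} into its inverse. Since Lemma
\ref{lem:align} holds for both orders, it suffices to prove the first estimate.

We use \eqref{gauge} and write $\eta=\eta(r')$. The entries of $\cC$ are bounded by a constant depending only on $\sigma$. Let
$e_1,\dots,e_n$ be the standard basis, and let $t_k$ be the coefficient of $e_1\wedge\dots\wedge e_k$ in
\[
u_k:=\frac{v\wedge Bv\wedge\dots\wedge B^{k-1}v}{w_{[1]}\cdots w_{[k-1]}}.
\]
We have $u_{k+1}=v\wedge(\wedge^kB)u_k/w_{[k]}$. By \eqref{align} and induction on $k$, the $u_k$ are bounded and
\[
u_{k+1}=t_k\;v\wedge\cC e_1\wedge\dots\wedge\cC e_k+O(\eta).
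\]
As $t_1=1$, it follows that $t_n=\mu_1\cdots\mu_{n-1}+O(\eta)$, where $\mu_k$ is the determinant formed by the first $k+1$ rows of
$(v,\cC e_1,\dots,\cC e_k)$.

To compute $\mu_k$, subtract from $v$ the combination of the other columns that annihilates its first $k$ entries. The $i$th entry
of the result is the value at $x_i$ of a rational function $1-\sum_{j\leq k}\alpha_j/(x+x_j/s)$ that vanishes at $x_1,\dots,x_k$.
This function must be $\prod_{j\leq k}(x-x_j)/(x+x_j/s)$. Hence
\[
\frac{\mu_k}{\det\cC_{[k]}}=\prod_{j\leq k}\frac{x_j-x_{k+1}}{x_{k+1}+x_j/s},\qquad\qquad
\prod_{k<n}\frac{\mu_k}{\det\cC_{[k]}}=s^N\frac{f_{-1}(r)}{f_s(r)}.
\]
By \eqref{Cauchy} and the lower bound on the $\ell_{ij}(r)$, the product $\mu_1\cdots\mu_{n-1}$ is bounded away from zero. The
denominator of $d(B)$ is $\prod_{k<n}e^{\Lambda_k(r')}$, and by \eqref{align}
$e^{\Lambda_k(r')}=w_{[k]}\det\cC_{[k]}\,e^{O(\eta)}$. We conclude that
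\[
d(B)=s^N\frac{f_{-1}(r)}{f_s(r)}\bigl(1+O(\eta)\bigr).
\]
Together with $d(A)=(-1)^Nf_{-1}(r)$ and $f_{1/s}(r')^{-1}=1+O(\eta)$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:McS}]
The integral in \eqref{gapfun} shows that $\cD(\ell)\leq Ce^{-\ell}$, with $C$ locally bounded in $\sigma$. The right side of
\eqref{summable} is continuous on $\Sigma\times P$. So the terms of \eqref{main} with $|r|>M$ sum to at most $C'/M$, with $C'$
locally bounded. Thus the series converges locally uniformly to a continuous real function $\cS$ on $\Sigma\times P$.

Let $\va=r_0,\dots,r_L=-\va$ be the successive elements of $\cV_M$ in the closed upper half-plane. Then
\begin{equation}
\prod_{0\leq j<L}\Psi(r_j,r_{j+1})=s^{-N}\prod_{0\leq j<L}\Phi(r_j).
\label{tele}\end{equation}
Indeed, for $M=1$ this is \eqref{closing}, and by \eqref{subdiv} it persists when a sum of consecutive vectors is inserted. In each
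consecutive pair, one vector $r$ has $|r|>M/2$, and $\sum_{|r|>M/2}\eta(r)\to0$ as $M\to\infty$. By Lemma \ref{lem:asym}, the left
side of \eqref{tele} tends to $1$. Therefore $\prod_{r\in\cV/\pm}\Phi(r)=s^N$, that is,
\[
\exp\bigl(4(\cS-N/2)\log\sigma\bigr)=1 .
\]
For real $\sigma\neq1$ this gives $\cS=N/2$, and the case $\sigma=1$ follows by continuity. For $\sigma=e^{\ri\theta}$ and fixed
$(q,p)$, the function $\theta(\cS-N/2)$ is continuous on $(-\pi/2,\pi/2)$, takes values in $\frac\pi2\Z$ and vanishes at
$\theta=0$. Hence it vanishes identically.
\end{proof}

Since $\cD$ is positive and decreasing, we obtain a bound that is uniform on the whole phase space.

\begin{corollary}
For any $\ell>0$ and any point of $P$, at most $n(n-1)/(4\cD(\ell))$ triples $(\pm r,i,j)$ with $i<j$ satisfy
$\ell_{ij}(r)\leq\ell$.
\end{corollary}

\begin{remark}\label{rem:three}
Take a hyperbolic torus with one cone point of angle $\pi$. Its holonomy lifts to matrices $\diag(y,y^{-1})$ and $(h_{ij})$ in
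$\SL(2,\R)$ whose commutator has trace $2-h_{12}h_{21}(y-y^{-1})^2=0$. Thus $h_{12}h_{21}>0$. The symmetric squares of these matrices
form a $1$-pair with $n=3$: their commutator is conjugate to $\diag(-1,1,-1)$, and the relevant diagonal entries are $h_{11}^2$,
$1+2h_{12}h_{21}$ and $h_{22}^2$. Theorem \ref{thm:McS} then gives
\[
\sum_\gamma\Bigl(\frac{2}{1+e^{\ell(\gamma)}}+\frac{1}{1+e^{2\ell(\gamma)}}\Bigr)=\frac32
\]
for the simple closed geodesics of this torus. On the most symmetric such torus, the geodesics of the five smallest lengths already
contribute approximately $1.060+0.288+0.117+0.023+0.006=1.494$.
\end{remark}

\section{The sine-Gordon coupling: a higher Teichm\"uller space}\label{sec:sG}

In this section $\sigma=g=1$. Let $z:=aba^{-1}b^{-1}$. The matrix $\Omega=AB+BA$ has rank one exactly when $\rho(z)+1$ has rank one.
Since $\det\rho(z)=1$, the matrix $-\rho(z)$ is then a transvection for even $n$ and a reflection for odd $n$. Accordingly, we regard
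$\rho$ as a representation of
\begin{equation}
\Gamma:=F\quad(n\text{ even}),\qquad\qquad\Gamma:=\langle a,b\mid z^2=1\rangle\quad(n\text{ odd}).
\end{equation}
The second group is the orbifold fundamental group of a torus with one cone point of order two. It is a cocompact Fuchsian group, and
hence word hyperbolic. The unimodular representations in $P$ form the centre of mass phase space $P_0\cong\R^{2n-2}$, given by
$\sum q_i=\sum p_i=0$.

For $\gamma\in\Gamma$, order the eigenvalues of $\rho(\gamma)$ by decreasing modulus, with multiplicity, and let $\gap(\gamma)$ be the
logarithm of the ratio of the first two moduli. We use the following characterization \cite[Proposition 1.2 and the discussion after
it]{KP}. A representation of a word hyperbolic group in $\GL(n,\R)$ is \emph{projective Anosov} if and only if
\begin{equation}
\gap(\gamma)\geq c|\gamma|_\infty-c'\qquad\text{for all }\gamma,
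\label{Anosov}\end{equation}
where $c,c'>0$ are constants and $|\gamma|_\infty$ is the stable word length. Such a representation has discrete image.

\begin{theorem}\label{thm:sG}
Let $g=1$ and $n\geq2$.
\begin{enumerate}
\item[\rm(i)] $P$ is a connected component of the space of conjugacy classes of representations $\rho:\Gamma\to\GL(n,\R)$ for which
$\rho(z)+1$ has rank one. For odd $n$, $P_0$ is a connected component of $\mathrm{Hom}(\Gamma,\SL(n,\R))/\SL(n,\R)$.
\item[\rm(ii)] Every $\rho\in P$ is faithful and has discrete image. There is $c_0>0$, depending on $\rho$, such that
$\gap(\gamma)\geq c_0$ unless $\gamma$ is conjugate to a power of $z$.
\item[\rm(iii)] For odd $n$, every $\rho\in P$ is projective Anosov.
\end{enumerate}
\end{theorem}

\subsection{A factorization into non-negative matrices}

Let $E$ be the matrix with all entries $1$, and let $S:=\diag(1,-1,1,\dots)$. Let $U$ be the upper triangular matrix with $1$ on the
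diagonal and $2$ above it, and let $L:=U^T$. The operation $G^\sharp:=SG^{-1}S$ reverses products. One checks directly that
\begin{equation}
U^\sharp=U,\quad L^\sharp=L,\quad U+L=2E,\quad ESU=E,\quad SU^{-1}E=(-1)^{n-1}E.
\label{UL}\end{equation}
We say that a matrix is \emph{of upper type} if it is upper triangular and all entries on and above the diagonal are positive.
\emph{Lower type} is defined in the same way. With $A$ as in \eqref{Lax}, put
\begin{equation}
X:=UA,\qquad Y:=LA,\qquad\text{so that}\qquad X^\sharp=A^{-1}U,\qquad Y^\sharp=A^{-1}L.
\end{equation}
Let $W$ and $V$ be the unique upper and lower unitriangular matrices, respectively, with $WX=AW$ and $YV=VA$.

\begin{lemma}\label{lem:tri}
The matrices $W,W^\sharp$ are of upper type and $V,V^\sharp$ are of lower type. After a real conjugation, we have $\rho(a)=X$ and
$\rho(b)=VQW$ with a positive diagonal matrix $Q$. In this basis
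\begin{equation}
K:=\rho(z)=UL^{-1}=-1+2(-1)^{n-1}ES.
\label{K}\end{equation}
\end{lemma}
\begin{proof}
For $i<j$, the defining equations and their images under $\sharp$ read
\begin{align*}
(x_i-x_j)W_{ij}&=2x_j\sum_{k<j}W_{ik},&(x_i-x_j)V_{ji}&=2\sum_{k<j}x_kV_{ki},\\
(x_j^{-1}-x_i^{-1})W^\sharp_{ij}&=2x_i^{-1}\sum_{k>i}W^\sharp_{kj},&
(x_j^{-1}-x_i^{-1})V^\sharp_{ji}&=2\sum_{k>i}x_k^{-1}V^\sharp_{jk}.
\end{align*}
Positivity follows by induction on $j-i$. For any positive diagonal $Q$, the matrix $B':=VQW$ satisfies $B'X=YB'$. Hence
$XB'+B'X=2EAB'$ has rank one. Conjugation by $W$ takes $(X,B')$ to $(A,WVQ)$. The diagonal entries of $WV$ are positive, so we can choose
$Q$ to make those of $WVQ$ equal to the $w_i$. Lemma \ref{lem:Lax} then gives the second claim. Finally,
$K=XY^{-1}=UL^{-1}=-1+2EL^{-1}$, and the transpose of the last relation in \eqref{UL} yields \eqref{K}.
\end{proof}

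We recall Birkhoff's contraction coefficient of an invertible matrix $G$ with non-negative entries. If some entry vanishes, put
$\tau(G):=1$. Otherwise put
\begin{equation}
\tau(G):=\frac{1-\sqrt\phi}{1+\sqrt\phi}\leq1-\phi,\qquad \phi:=\min_{i,j,k,l}\frac{G_{ik}G_{jl}}{G_{il}G_{jk}}.
\label{tau}\end{equation}
It is unchanged when $G$ is multiplied by a positive diagonal matrix, and $\tau(GG')\leq\tau(G)\tau(G')$ \cite{Bir}. If $G$ has positive
entries, then the moduli of its other eigenvalues are at most $\tau(G)$ times the Perron eigenvalue \cite{Hopf}.

Put $b_j:=ba^j$ and $B_j:=\rho(b_j)=V(QA^j)W$ for $j\in\Z$. We use three kinds of \emph{letters}. The \emph{plain} letters are
$X,Y,B_j$. The \emph{sharp} letters are $X^\sharp,Y^\sharp,B_j^\sharp$. The \emph{positive} letters are the invertible matrices with
positive entries and $\tau\leq1/2$.

\begin{lemma}\label{lem:word}
Suppose that $\gamma\in\Gamma$ is not conjugate to a power of $z$. Then $\rho(\gamma)$ is conjugate, up to sign, to a non-empty product
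of letters which, read cyclically, has the following properties.
\begin{enumerate}
\item[\rm(a)] No plain letter is adjacent to a sharp letter.
\item[\rm(b)] None of $B_jX$, $YB_j$, $X^\sharp B_j^\sharp$, $B_j^\sharp Y^\sharp$ occurs.
\end{enumerate}
For odd $n$, the positive letters used belong to a finite set independent of $\gamma$. Moreover, with respect to the generators $a,b,z$,
the length $|\gamma|_\infty$ is then at most three times the number of letters plus the sum of $|j|$ over the letters $B_j,B_j^\sharp$.
\end{lemma}
\begin{proof}
\emph{Step 1: choice of a word.} Let $\Pi$ be the free product $\langle a\rangle*\langle z\rangle$, where $z$ has infinite order for even
$n$ and order two for odd $n$. Its Cayley graph is a tree. Put $a':=z^{-1}a$, so that $bab^{-1}=a'$ in $\Gamma$. Represent the conjugacy
class of $\gamma$ by a cyclic word in $b^{\pm1}$ and elements of $\Pi$, with as few symbols $b^{\pm1}$ as possible. Then it contains no
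subword $bhb^{-1}$ with $h\in\langle a\rangle$, and no subword $b^{-1}hb$ with $h\in\langle a'\rangle$.

Replace every $b$ by $(a')^Mb_{-2M}\,a^M$, and every $b^{-1}$ by the inverse of this. The element $h\in\Pi$ between two successive symbols
$b^{\pm1}$ becomes $u^Mh\,\tilde u^M$. Here $u=a$ after $b$ and $u=(a')^{-1}$ after $b^{-1}$, while $\tilde u=a'$ before $b$ and
$\tilde u=a^{-1}$ before $b^{-1}$.

The sequences $u^{-M}$ and $h\tilde u^M$ converge to different ends of the tree. Otherwise $h\tilde u^jh^{-1}=u^{-i}$ for some $i,j>0$.
The exponent sum of $a$ would force $i=j$ and $\tilde u=u^{-1}$. Then $h$ would commute with $u^i$, and so would lie in the free factor
$\langle u\rangle$, which we have excluded. It follows that for large $M$ the reduced form of $u^Mh\tilde u^M$ begins with $u$ and ends
with $\tilde u$.

We have now represented $\gamma$ by a cyclic word in which each $b_j$ stands directly between two symbols $a$, each $b_j^{-1}$ stands
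directly between two symbols $a^{-1}$, and the parts in $\Pi$ are reduced. If there is no symbol $b^{\pm1}$, we just take a cyclically
reduced word in $\Pi$. In either case some symbol $a^{\pm1}$ occurs.

\emph{Step 2: passage to matrices.} Write $\rho(a)=U\cdot A$ and $\rho(a^{-1})=S\cdot A^{-1}\cdot SU^{-1}$. We list the matrices standing
between the factors $A^{\pm1}$ of two successive symbols $a^{\pm1}$. The subwords $aa$ and $a^{-1}a^{-1}$ give $U$. The subwords $ab_ja$
and $a^{-1}b_j^{-1}a^{-1}$ give $B_jU$ and $UB_j^\sharp$. In the remaining cases a power $z^m\neq1$ stands between the two symbols. By
\eqref{K}, $K^m=\pm(1+2tES)$, where $t=m$ for even $n$ and $t=-1$ for odd $n$. With $t':=(-1)^{n-1}t$, the relations \eqref{UL} give
\[
\begin{array}{ll@{\qquad}ll}
az^ma:&K^mU=\pm(U+2tE),&az^ma^{-1}:&K^mS=\pm(S+2tE),\\[2pt]
a^{-1}z^ma:&SU^{-1}K^mU=\pm(S+2t'E),&a^{-1}z^ma^{-1}:&SU^{-1}K^mS=\pm(U+2t'E).
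\end{array}
\]
Here $t,t'$ are non-zero integers. We have $U-2E=-L$, which occurs precisely for $az^{-1}a$ and $a^{-1}za^{-1}$. Every other matrix in the
table has non-zero entries of one sign, whose ratios are at most $3$. Up to sign, it is a positive letter.

Attach each factor $A$ to the matrix on its left and each factor $A^{-1}$ to the matrix on its right. Between two symbols $a$ we get plain
or positive letters. Between two symbols $a^{-1}$ we get sharp or positive letters. Between symbols with opposite exponents we get a
positive letter. So (a) holds. To obtain (b), repeatedly shorten the product by means of
\[
B_jX=YB_j=B_{j+1},\qquad X^\sharp B_j^\sharp=B_j^\sharp Y^\sharp=B_{j+1}^\sharp .
\]
This preserves (a).

The letters $X,Y,B_j$ stand for $a,a',b_j$, and the sharp letters stand for their inverses. The shortenings correspond to the relations
$b_ja=a'b_j=b_{j+1}$ in $\Gamma$. For odd $n$ we may take $m=1$ throughout. Then only two positive letters occur, and they stand for $z$
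and $a^{-1}za$. This proves the last assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sG}}

\begin{proof}[Proof of {\rm(i)}]
Among real invertible pairs with $AB+BA$ of rank one, the $1$-pairs form an open set. To see that it is closed, let a sequence of
$1$-pairs converge to an invertible pair. Then the $\lambda_i(\va)$ and $\lambda_i(\vb)$ stay bounded. By Lemma \ref{lem:beta},
$c_k(\va)\leq\Lambda_k(\vb)+\Lambda_k(-\vb)$, so the differences $q_k-q_{k+1}$ stay away from zero. The limit of $A$ therefore has simple
positive spectrum, and the $w_i$ converge. Their limits are positive, because $w_{[n]}\geq\det B$ by \eqref{Cauchy}. As $P$ is connected,
the first statement follows. For odd $n$, the rank of $\rho(z)+1$ is locally constant on $\mathrm{Hom}(\Gamma,\SL(n,\R))$, since
$\rho(z)^2=1$. As $P_0$ is connected, the second statement follows too.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
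Take the product of Lemma \ref{lem:word}. Split each $B_j$ into the three factors $V$, $QA^j$, $W$, and each $B_j^\sharp$ into $W^\sharp$,
$(QA^j)^{-1}$, $V^\sharp$. Repeat the resulting sequence of factors periodically. All factors are non-negative and invertible.

Call two adjacent non-diagonal factors a \emph{good pair} unless both are of upper type or both are of lower type. The product of a good
pair has positive entries. It either involves a positive letter or belongs to a finite set. So its coefficient $\tau$ is at most a constant
$\tau_0\in(0,1)$ independent of $\gamma$. By (a) and (b), the only adjacent non-diagonal factors that do not form a good pair are
\begin{equation}
XX,\qquad YY,\qquad X^\sharp X^\sharp,\qquad Y^\sharp Y^\sharp.
\label{bad}\end{equation}

Let $\nu$ be the number of good pairs per period. If $\nu=0$, the product is the $j$th power of one of $X,Y,X^\sharp,Y^\sharp$, with
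$j\geq1$. These matrices are conjugate to $A^{\pm1}$, so
\begin{equation}
\gap(\gamma)\geq j\,|\log\eta(\va)|.
\label{nu0}\end{equation}
Let $\nu>0$. The product of $M\geq2$ periods contains at least $(M-1)\nu$ good pairs, and so has positive entries. Taking every second good
pair gives a disjoint family. Hence this product has $\tau\leq\tau_0^{(M-1)\nu/2}$. Applying Hopf's inequality and letting $M\to\infty$, we
get
\begin{equation}
2\gap(\gamma)\geq\nu\,|\log\tau_0|.
\label{nu1}\end{equation}
This proves the existence of $c_0$. By \eqref{K}, $K^m\neq1$ whenever $z^m\neq1$. So $\rho$ is faithful.

For odd $n$, discreteness will follow from (iii). Let $n$ be even, and suppose that $\rho(\gamma_i)\to1$ with $\gamma_i\neq1$. For large
$i$, $\gamma_i$ is conjugate to a power of $z$. It is therefore central in the Heisenberg group $F/[F,[F,F]]$. One of the commutators
$[\gamma_i,a]$, $[\gamma_i,b]$ is non-trivial in $F$. Its image under $\rho$ also tends to $1$, so for large $i$ it is conjugate to a
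non-zero power of $z$. But it is trivial in the Heisenberg group, where $z$ has infinite order. This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $n$ be odd. If $\nu=0$, then \eqref{nu0} gives \eqref{Anosov}. Let $\nu>0$. The products of good pairs now belong to a finite set.
Call a maximal string of factors belonging to no good pair a \emph{run}. There are at most $\nu$ runs per period. By \eqref{bad}, the
product $H$ of a run is either the $j$th power of one of $X,Y,X^\sharp,Y^\sharp$, or a single diagonal factor $Q^{\pm1}A^{j}$ or
$Q^{\pm1}A^{-j}$, where $j\geq0$. We call $j$ the exponent of the run. With constants independent of $\gamma$, we have
\[
\|\wedge^2H\|\leq C_1\,\eta(\va)^j\,\|H\|^2 .
\]
The run is flanked by two good pairs, with products $G$ and $G'$. The entries of $GHG'$ are at least a positive constant times $\|H\|$, and
its $2\times2$ minors are at most a constant times $\|\wedge^2H\|$ in modulus. So \eqref{tau} gives $\tau(GHG')\leq C_2\,\eta(\va)^j$,
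where we may take $C_2\geq1$.

The strings $GHG'$ belonging to the even-numbered runs are pairwise disjoint, and so are those belonging to the odd-numbered runs. We
multiply the two resulting bounds for $\tau$ of a product of many periods. As in the proof of \eqref{nu1}, this yields
\[
2\gap(\gamma)\geq|\log\eta(\va)|\sum j-\nu\log C_2,
\]
where the sum is over the exponents of the runs in one period. Combining this with \eqref{nu1}, we find
$\nu+\sum j\leq C_3\gap(\gamma)$. Every factor lies in a good pair or in a run. Therefore Lemma \ref{lem:word} gives
$|\gamma|_\infty\leq C_4(\nu+\sum j)$, and \eqref{Anosov} follows.
\end{proof}

\begin{remark}
For $n=2$, $P_0$ is the Teichm\"uller space of the punctured torus. For $n=3$, it contains the Fuchsian representations of Remark
\ref{rem:three}, so it is the Hitchin component of the orbifold, studied in \cite{CG}. For even $n\geq4$ the peripheral holonomy is not
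regular, in contrast to that of the positive representations of \cite{FG}. For odd $n\geq5$, the element $zaza^{-1}$ has infinite order,
and its image has the eigenvalue $1$ with multiplicity at least $n-2$. Hitchin representations send non-trivial elements to matrices with
simple spectrum \cite{Lab}. So $\rho$ is not Hitchin on any surface subgroup of finite index.

These components do not come from a smaller group. If $(q,p)\in P_0$ and $q_1,\dots,q_{n-1}$ are rationally independent, then the Zariski
closure of $\rho(\Gamma)$ contains the diagonal torus of $\SL(n,\R)$ and its conjugate by the matrix $B$ in \eqref{Lax}. Neither $B$ nor
$B^{-1}$ has a zero entry. Hence the Lie algebra of the closure contains every root space, and $\rho(\Gamma)$ is Zariski dense in
$\SL(n,\R)$.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have shown that the phase space of the real hyperbolic Ruijsenaars--Schneider model shares several basic properties of the Teichm\"uller
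space of a one-holed torus. At every repulsive coupling the mapping class group acts properly and a McShane identity holds. At the
sine-Gordon coupling all points are discrete and faithful representations. The identities \eqref{exp} and \eqref{main} involve two-body
quantities only, although each $\lambda_i(r)$ depends on all the particles.

Theorem \ref{thm:sG} is limited to $g=1$. If $|\sigma|=1$ and $(-\sigma^2)^n\neq1$, then $\rho(z)$ is conjugate to a unitary matrix, and
discreteness requires $\sigma$ to be a root of unity. We do not know which roots of unity give further higher Teichm\"uller spaces. We have
also not treated the leaves of \eqref{PB} that carry spin degrees of freedom, since our proofs rely on the rank one condition. Finally, it
would be interesting to find analogues of \eqref{main} for other root systems and for the quantum model.

\appendix
\section{Proof of Proposition \ref{prop:leaf}}\label{app}

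Let $\cH$ be an invariant function, and put $M:=d_2\cH$ and $Z:=R(q)(MJ)+\frac12\nabla_1\cH$. Invariance implies that $[M,J]$ has zero
diagonal, so the diagonal of $MJ$ is real. From \eqref{PB}, the Hamiltonian flow is represented by
\[
\dot q_i=(MJ)_{ii},\qquad \dot J=-JZ-Z^*J .
\]
It preserves positive definiteness of $J$. Let $A=\diag(e^{2q_i})$, and introduce the derivation $G':=\dot G+[G,Z]$. Put
$T:=Z+Z^*=R(q)[M,J]+\nabla_1\cH$. Since $(x_i-x_j)\coth(q_i-q_j)=x_i+x_j$, we find
\[
A'=AMJ+MJA,\qquad J'=-TJ,\qquad [A,T]=A[M,J]+[M,J]A .
\]
These three relations imply
\[
G'=(JM-T)\,G+G\,MJ\qquad\text{both for }G=JA\text{ and for }G=AJ .
\]
The same equation then holds for $\sigma AJ+\sigma^{-1}JA$, whose rank is therefore constant along the flow. So every Hamiltonian flow
preserves the set of $(q,J)$ for which $(A,J)$ is a $\sigma$-pair.

By Lemma \ref{lem:Lax}, such a matrix $J$ is conjugate to $B$ by a diagonal matrix. Both are Hermitian and have no zero entries, so this
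diagonal matrix can be chosen in $\TT^n$. Thus the image of $P$ in the quotient by $\TT^n$ is invariant under all Hamiltonian flows. For
$q_i$ and $w_i=J_{ii}$, formula \eqref{PB} gives $\{q_i,q_j\}=0$, $\{q_i,w_i\}=w_i$ and, for $i\neq j$,
\[
\{q_i,w_j\}=0,\qquad
\{w_i,w_j\}=2|J_{ij}|^2\coth(q_i-q_j)=\frac{2g^2\coth(q_i-q_j)}{\sinh^2(q_i-q_j)+g^2}\,w_iw_j .
\]
The last fraction equals $-\partial\delta_{ij}/\partial q_i$. Hence $q_i$ and $p_i=\log w_i-\frac12\sum_{j\neq i}\delta_{ij}$ are Darboux
coordinates. The image of $P$ is connected, invariant and symplectic, so it is a leaf.\qed

\end{document}
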